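\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bDel}{\mathbf{\Delta}}

\begin{document}

\title[Perfect set theorems without an inaccessible]{Perfect Set Theorems for Equivalence Relations with Small Classes, without an Inaccessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

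\begin{abstract}
Mycielski's theorems give a perfect set of pairwise inequivalent points for a measurable equivalence relation with null classes, and for one with the Baire property and meager classes. We prove it consistent, relative to $ZFC$ alone, that both conclusions hold for all projective equivalence relations, and for all equivalence relations in a model of $ZF+DC_{\omega_1}$. This cannot be achieved by making the relevant sets measurable: by Shelah's theorems, that requires an inaccessible in the first case and is impossible in the second. The same model works for every $\sigma$-ideal generated by closed sets. The main tool is that forcing notions with a strictly positive finitely additive measure are closed under quotients by arbitrary random reals.

We also refute a conjecture of Drucker: after adding random reals to $L$, some $\Sigma^1_2$ equivalence relation with countable classes does not have perfectly many classes.
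\end{abstract}

\maketitle

\section{Introduction}

An equivalence relation on a Polish space has \emph{perfectly many classes} if some nonempty perfect set meets each class in at most one point. For sufficiently regular relations, this follows from the smallness of the classes:

\begin{thm}[Mycielski \cite{myc1,myc2}]\label{mycielski}
Let $E$ be an equivalence relation on a Polish space $X$. Each of the following implies that $E$ has perfectly many classes:
\begin{enumerate}
\item $E$ has the Baire property and its classes are meager.
\item For some Borel probability measure $\mu$ on $X$, $E$ is $\mu^2$-measurable and its classes are $\mu$-null.
\end{enumerate}
\end{thm}

Drucker \cite{drucker1} asked whether the conclusion holds for a projective relation whose classes belong to a given proper $\sigma$-ideal $I$. Following him, we write $PSP_I(\Gamma)$ for the statement that every equivalence relation in $\Gamma$ with all classes in $I$ has perfectly many classes. He proved it for universally Baire relations, and showed that it is independent of $ZFC$ for $\bDel^1_2$ relations. Large cardinals therefore give a positive answer at all projective levels. For the null and the meager ideals an inaccessible suffices, since theorem \ref{mycielski} applies to all projective relations in Solovay's model \cite{solovay}. We are interested in whether any such assumption is needed:

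\begin{problem}\label{problem}
Is it consistent, relative to $ZFC$, that $PSP_{null}(\bSig^1_n)$ and $PSP_{meager}(\bSig^1_n)$ hold for all $n$?
\end{problem}

Shelah \cite{shelah} showed that if all $\bSig^1_3$ sets are Lebesgue measurable, then $\omega_1$ is inaccessible in $L$. A positive answer must therefore come from a model with nonmeasurable projective sets.

\subsection{The results of this paper}

We answer problem \ref{problem} positively, for all $\sigma$-ideals of the following kind at once.

\begin{defn}\label{gennull}
A $\sigma$-ideal $I$ on a Polish space $X$ is \emph{generically null} if there is a Borel family $\langle\mu_y:y\in2^\omega\rangle$ of Borel probability measures on $X$ such that every set in $I$ is contained in a Borel set $Z$ with $\mu_y(Z)=0$ for comeager many $y$.
\end{defn}

The null ideal of any Borel probability measure is generically null, and so are its subideals. So is every nontrivial $\sigma$-ideal generated by closed sets (proposition \ref{closed}), for example the meager ideal and the ideal generated by the compact subsets of $\omega^\omega$.

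\begin{thm}\label{main}
Let $\kappa$ be a regular cardinal with $\kappa^{<\kappa}=\kappa$ and $\theta^{\aleph_0}<\kappa$ for all $\theta<\kappa$. There is a ccc generic extension in which $2^{\aleph_0}=\kappa$ and the following hold for every Polish space $X$:
\begin{enumerate}
\item If $I$ is a generically null $\sigma$-ideal on $X$, then every equivalence relation $E\in L(H_\kappa)$ on $X$ with classes in $I$ has perfectly many classes.
\item Let $\mu$ be an atomless Borel probability measure on $X$. For $i<\omega$, let $R_i\subseteq X^{k_i}$ belong to $L(H_\kappa)$, and suppose that all sections $\{y:(\bar x,y)\in R_i\}$ are $\mu$-null. Then there is a perfect set $P\subseteq X$ such that no tuple of distinct points of $P$ lies in any $R_i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{equicon}
The following theories are equiconsistent:
\begin{enumerate}
\item $ZFC$.
\item $ZFC$ + ``$PSP_I(\bSig^1_n)$ for all $n$ and all generically null $I$''.
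\item $ZF+DC_{\omega_1}$ + ``every equivalence relation on $\mathbb{R}$ with Lebesgue null classes, and every one with meager classes, has perfectly many classes''.
\end{enumerate}
\end{cor}

The proof rests on the following theorem of $ZFC$, proved in section \ref{sec:charged}. Call a forcing notion \emph{charged} if its Boolean completion carries a strictly positive finitely additive probability measure.

\begin{thm}\label{intro-quotient}
If $W'$ is a generic extension of $W$ by a charged forcing notion, and $x\in W'$ is any random real over $W$, then $W'$ is a generic extension of $W[x]$ by a charged forcing notion.
\end{thm}

The model is built in section \ref{sec:model}. Part (2) of theorem \ref{main} is proved in section \ref{sec:null}, and part (1) in section \ref{sec:meager}.

The random real model might seem a simpler candidate for the null ideal. Section \ref{sec:countable} shows that it fails even for the ideal of countable sets:

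\begin{thm}\label{intro-random}
In an extension of $L$ by any number of random reals, there is a $\Sigma^1_2$ equivalence relation on $2^\omega$ with countable classes which does not have perfectly many classes.
\end{thm}

Drucker proved in \cite{drucker1} that $PSP_{countable}(\bDel^1_2)$ holds exactly when no $L[z]$, for $z$ a real, contains all the reals. At the end of the introduction to \cite{drucker2} he conjectured that this condition also implies $PSP_{countable}(\bSig^1_2)$. Theorem \ref{intro-random} refutes the conjecture.

\subsection{Taking away the inaccessible}

For category alone, problem \ref{problem} is settled by Shelah's model \cite{shelah}, in which all sets have the Baire property. For measure, the sets that can be made measurable without an inaccessible include the $\bSig^1_2$ sets and the $\bDel^1_3$ sets (see \cite{bj-book}), but not the $\bSig^1_3$ sets. We know of no earlier model of $PSP_{null}(\bSig^1_3)$ obtained without an inaccessible. Moreover, $ZF+DC_{\omega_1}$ proves that there is a nonmeasurable set \cite{shelah,raisonnier}, so the theory in corollary \ref{equicon}(3) cannot be reached through the measurability of all sets under any hypothesis. At the second level, Drucker \cite{drucker2} showed that $PSP_{null}(\bSig^1_2)$ follows from the existence of perfect sets of mutually random reals over every $L[z]$, and implies the existence of perfect sets of random reals.

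Our construction belongs to the family of homogeneous ccc extensions that began with \cite{shelah}. It is closest to that of Horowitz and Shelah \cite{hs}, who amalgamate over models of Martin's axiom to obtain $ZF+DC_{\omega_1}$ without mad families. Here we must amalgamate over random reals, and Shelah's lower bound shows that for ccc forcing in general this is incompatible with preserving $\omega_1$. Theorem \ref{intro-quotient} shows that it can be done for charged forcing, a class whose iterations were studied by Kamburelis \cite{kamburelis}. In the resulting model every definable set agrees with a Borel set on the sufficiently random points. That much is also true in the random real model, by an argument of Solovay (see \cite{sacks}). The gain is that Hechler forcing is charged, so that we can have perfect sets of mutually random reals as well.

The Baire property fails in our model (remark \ref{nobp}). We deduce the theorem for category from the theorem for measure, by applying the latter to a Cohen generic measure.

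\subsection{Preliminaries}

We refer to \cite{jech} for forcing, to \cite{kechris} for descriptive set theory, and to \cite{bj-book} for random and Cohen reals. A forcing notion is a preorder with a largest element, and $\RO(\bP)$ is its Boolean completion. A \emph{measure} is a Borel probability measure, and $\lambda$ is the usual measure on $2^\omega$. A \emph{charge} is a finitely additive probability measure on a Boolean algebra. Borel sets, Borel maps and measures are reinterpreted in outer models through their codes. A point is \emph{$\mu$-random over $W$} if it avoids all $\mu$-null Borel sets coded in $W$.

Theorem \ref{main} is vacuous for countable $X$ and invariant under Borel isomorphisms, since uncountable Borel sets have perfect subsets. In its proof we may therefore take all spaces to be finite powers of $2^\omega$.

\section{Charged Forcing Notions and Random Reals}\label{sec:charged}

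This section proves theorem \ref{intro-quotient}, in the following form:

\begin{thm}\label{quotient}
Let $W$ be a transitive model of $ZFC$. In $W$, let $\bA$ be a complete Boolean algebra with a strictly positive charge, and let $\mu$ be a measure on a Polish space $X$. Let $K\subseteq\bA$ be generic over $W$, and let $x\in W[K]$ be $\mu$-random over $W$. Then $K$ is generic over $W[x]$ for a suborder of $\bA$ which is charged in $W[x]$.
\end{thm}

We first collect the known closure properties of the class. The last one is due to Kamburelis \cite{kamburelis}.

\begin{lem}\label{basic}
\leavevmode
\begin{enumerate}
\item Charged forcing notions are ccc. Every $\sigma$-centered forcing notion is charged, and so is the set of nonzero elements of any Boolean algebra with a strictly positive charge.
\item A charged forcing notion remains charged below each of its conditions, and in every outer model of $ZFC$.
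\item Two-step iterations and finite support iterations of charged forcing notions are charged.
\end{enumerate}
\end{lem}

\begin{proof}
An antichain has at most $n$ elements of charge at least $1/n$, which gives the ccc. If ultrafilters $U_0,U_1,\dots$ cover the nonzero elements of an algebra, then $a\mapsto\sum\{2^{-n-1}:a\in U_n\}$ is a strictly positive charge. By the Hahn--Banach theorem, a charge on a subalgebra extends to the whole algebra. If the subalgebra is dense and the charge is strictly positive, so is the extension. This proves (1). It also proves the second part of (2), because $\RO(\bP)^W$ is a dense subalgebra of the completion of $\bP$ in any outer model of $W$. For the first part, restrict and normalize the charge.

For (3), let $m$ be a strictly positive charge on $\RO(\bP)$, and let $\dot n$ be a $\bP$-name for one on $\RO(\dot\bQ)$. Each $b\in\RO(\bP*\dot\bQ)$ determines a name $b/\dot G$ for an element of $\RO(\dot\bQ)$, and $b\mapsto b/\dot G$ is forced to be a homomorphism. The name $\dot n(b/\dot G)$ for a number in $[0,1]$ defines a continuous function on the Stone space of $\RO(\bP)$. Let $m'(b)$ be its integral with respect to $m$. Then $m'$ is a charge extending $m$. If $b\ne0$, some $p$ forces $\dot n(b/\dot G)\ge\delta$ for a rational $\delta>0$, and so $m'(b)\ge\delta\, m(p)>0$.

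Given a finite support iteration, we now choose strictly positive charges on the algebras $\RO(\bP_\alpha)$ recursively, each extending the earlier ones. At a limit stage the union of the earlier algebras is a dense subalgebra, and we extend the union of the earlier charges.
\end{proof}

The idea behind theorem \ref{quotient} is to condition the charge on the value of $x$. For this, the distribution of $x$ has to be countably additive. We arrange that by discarding the singular part of the charge, as in the decomposition of Yosida and Hewitt \cite{yh}. The randomness of $x$ ensures that what remains is still strictly positive.

\begin{proof}[Proof of theorem \ref{quotient}]
Work in $W$. Restricting $\bA$ to an element of $K$, we may assume that $x$ has a name $\dot x$ which is forced to be $\mu$-random over $W$. For Borel $B\subseteq X$, let $h(B)$ be the Boolean value of $\dot x\in B$. Then $h$ is a $\sigma$-homomorphism which sends $\mu$-null sets to $0$. Let $m$ be a strictly positive charge on $\bA$, and put
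\[
m_\varepsilon(a)=\inf\{m(a-h(B)):\mu(B)<\varepsilon\},\qquad
m^*(a)=\lim_{\varepsilon\to0}m_\varepsilon(a).
\]
The limit exists since $m_\varepsilon(a)$ increases as $\varepsilon$ decreases.

\begin{claim}
The function $m^*$ is finitely additive and strictly positive, and $m^*(h(B))\to0$ as $\mu(B)\to0$.
\end{claim}

\begin{proof}
If $a\wedge b=0$, then
\[
m_{2\varepsilon}(a\vee b)\le m_\varepsilon(a)+m_\varepsilon(b)\le m_\varepsilon(a\vee b).
\]
For the first inequality, use the union of the Borel sets chosen for $a$ and for $b$. Additivity follows.

Suppose $m^*(a)=0$. Choose $B_n$ with $\mu(B_n)<2^{-n}$ and $m(a-h(B_n))<2^{-n}$. For each $k$, the element $a-h(\bigcup_{n\ge k}B_n)$ has charge $0$ under $m$, so it is $0$. Hence $a\le h(\bigcap_k\bigcup_{n\ge k}B_n)$. The set in parentheses is $\mu$-null, and therefore $a=0$.

Finally, if $\mu(B)<\varepsilon$ then $m^*(1-h(B))\ge m_\varepsilon(1-h(B))\ge m_{2\varepsilon}(1)$. Thus $m^*(h(B))\le m^*(1)-m_{2\varepsilon}(1)$, which tends to $0$ with $\varepsilon$.
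\end{proof}

By the claim, for each $a\in\bA$ the function $B\mapsto m^*(a\wedge h(B))$ is countably additive and absolutely continuous with respect to $\mu$. Choose a Borel density $f_a:X\to[0,\infty)$ for it, and let $S_a=\{f_a>0\}$. As $m^*$ is strictly positive,
\begin{equation}\label{support}
a\wedge h(B)\ne0\iff\mu(B\cap S_a)>0.
\end{equation}

Now move to $W[x]$, and put $n(a)=f_a(x)$. If $a\wedge b=0$, then $f_{a\vee b}=f_a+f_b$ outside a null set coded in $W$. So $n$ is finitely additive.

In $W$, the range of $h$ is a $\sigma$-subalgebra of the ccc algebra $\bA$, hence a complete subalgebra. Its intersection with $K$ is $\{h(B):x\in B\}$, which generates the extension $W[x]$. By the usual factorization over a complete subalgebra, $K$ is generic over $W[x]$ for
\[
\bQ=\{a\in\bA:\ a\wedge h(B)\ne0\text{ for all Borel }B\text{ coded in }W\text{ with }x\in B\}.
\]
We check that $\bQ=\{a:n(a)>0\}$. If $x\notin S_a$, then $B=X\setminus S_a$ shows that $a\notin\bQ$, by \eqref{support}. If $x\in S_a$ and $x\in B$, then $\mu(B\cap S_a)>0$ because $x$ is random, and \eqref{support} gives $a\wedge h(B)\ne0$.

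Consequently $\bQ$ is forcing equivalent to the Boolean algebra $\bA/\{a:n(a)=0\}$, on which $n/n(1)$ is a strictly positive charge.
\end{proof}

\section{A Homogeneous Extension}\label{sec:model}

Fix $\kappa$ as in theorem \ref{main}. A forcing notion is \emph{small} if its size is less than $\kappa$. Counting nice names shows that the assumptions on $\kappa$ persist in every small ccc extension of $V$. In particular, in such an extension there are fewer than $\kappa$ reals, and the completion of a small ccc forcing notion is small.

Write $W\sqsubseteq W'$ if $W'$ is a generic extension of $W$ by a forcing notion which is small and charged in $W$. By lemma \ref{basic}(3) this relation is transitive. By lemma \ref{basic}(2) and the product lemma,
\begin{equation}\label{product}
\text{if $W\sqsubseteq W'$, $\bQ\in W$, and $K$ is $\bQ$-generic over $W'$, then $W[K]\sqsubseteq W'[K]$.}
\end{equation}

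Call a name \emph{suitable} if, for some ordinal $\theta<\kappa$, it is forced to be a charged preorder on $\theta$ with largest element $0$. Every small charged forcing notion in a generic extension is isomorphic to the value of a suitable name: mix a name for it with the trivial preorder on $\theta$.

\begin{defn}
A \emph{saturated iteration} is a finite support iteration $\langle\bP_\alpha,\dot\bQ_\alpha:\alpha<\kappa\rangle$ of suitable names such that, for every $\alpha<\kappa$ and every suitable $\bP_\alpha$-name $\dot\bQ$, there are cofinally many $\gamma\ge\alpha$ with $\Vdash_{\bP_\gamma}\dot\bQ_\gamma=\dot\bQ$. We identify the iteration with its direct limit.
\end{defn}

We take the conditions to be finite functions with ordinal values, so each $\bP_\alpha$ is small. Up to equivalence there are at most $\kappa^{<\kappa}=\kappa$ suitable $\bP_\alpha$-names, and by lemma \ref{basic}(2) they stay suitable at later stages. The usual bookkeeping therefore produces a saturated iteration, in $V$ or in any small ccc extension of $V$.

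Until the end of section \ref{sec:meager}, $\bP\in V$ is a saturated iteration, $G\subseteq\bP$ is generic over $V$, and
\[
V^\alpha=V[G\cap\bP_\alpha],\qquad H=H_\kappa^{V[G]},\qquad N=L(H).
\]
The forcing $\bP$ is ccc, has size $\kappa$ and adds reals cofinally often, so $2^{\aleph_0}=\kappa$ in $V[G]$. Since $\kappa$ is regular, $H=\bigcup_{\alpha<\kappa}H_\kappa^{V^\alpha}$. For $\alpha\le\beta<\kappa$, the quotient of $\bP_\beta$ by $G\cap\bP_\alpha$ is a finite support iteration of charged forcing notions in $V^\alpha$, so $V^\alpha\sqsubseteq V^\beta$.

A model $W$ is \emph{good} if $V\sqsubseteq W\sqsubseteq V^\alpha$ for some $\alpha<\kappa$, and hence for all large $\alpha<\kappa$. Our aim is to show that good models compute truth in $N$ uniformly:

\begin{thm}\label{homog}
For every formula $\varphi$ there is a formula $\varphi^*$ such that for all good $W$, all $u\in H\cap W$ and all ordinals $\xi$,
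\[
N\models\varphi(H,u,\xi)\iff W\models\varphi^*(\kappa,u,\xi).
\]
\end{thm}

\begin{lem}\label{absorb}
Let $W$ be good, let $\bQ$ be small and charged in $W$, and let $q\in\bQ$. Then there is $K\in V[G]$ which is $\bQ$-generic over $W$, with $q\in K$ and $W[K]$ good.
\end{lem}

\begin{proof}
By saturation, there is $\gamma$ such that $W\sqsubseteq V^\gamma$ and the forcing used at stage $\gamma$ is isomorphic in $V^\gamma$ to $\bQ$ below $q$. So $V^{\gamma+1}=V^\gamma[K]$ for some $K\ni q$ which is $\bQ$-generic over $V^\gamma$. By \eqref{product}, $V\sqsubseteq W\sqsubseteq W[K]\sqsubseteq V^{\gamma+1}$.
\end{proof}

The next argument is modelled on the familiar way of recognizing a Solovay model by building a generic filter in $\omega$ steps.

\begin{lem}\label{rearrange}
Let $W$ be good, let $\bP'$ be a saturated iteration in $W$, and let $p\in\bP'$. In a generic extension of $V[G]$ in which $\kappa$ is countable, there is $G'$ which is $\bP'$-generic over $W$, with $p\in G'$ and $H_\kappa^{W[G']}=H$.
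\end{lem}

\begin{proof}
Fix a sequence $\langle\alpha_n:n<\omega\rangle$ cofinal in $\kappa$. We construct increasing sequences of ordinals $\beta_n<\kappa$ and of filters $G'_n\in V[G]$ such that:
\begin{enumerate}
\item $G'_n$ is $\bP'_{\beta_n}$-generic over $W$, and $p\in G'_0$.
\item $W_n=W[G'_n]$ is good.
\item $\beta_{n+1}>\alpha_n$ and $V^{\alpha_n}\subseteq W_{n+1}$.
\end{enumerate}
To start, choose $\beta_0$ with $p\in\bP'_{\beta_0}$ and apply lemma \ref{absorb}.

Given $G'_n$, choose $\alpha\ge\alpha_n$ with $W_n\sqsubseteq V^\alpha$. Then $V^\alpha=W_n[K]$, where $K$ is generic over $W_n$ for the value $\bQ$ of a suitable $\bP'_{\beta_n}$-name $\dot\bQ$. As $\bP'$ is saturated, it uses $\dot\bQ$ at some stage $\gamma\ge\max(\alpha_n,\beta_n)$. The quotient $\bS=\bP'_\gamma/G'_n$ is small and charged in $W_n$, hence in $V^\alpha$. By lemma \ref{absorb}, there is $J$ which is $\bS$-generic over $V^\alpha$, with $V^\alpha[J]$ good. By the product lemma, $K$ is $\bQ$-generic over $W_n[J]$. Put $\beta_{n+1}=\gamma+1$ and $G'_{n+1}=G'_n*J*K$. Then
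\[
W_{n+1}=W_n[J][K]=V^\alpha[J],
\]
and (1)--(3) hold.

Let $G'=\bigcup_nG'_n$. Every maximal antichain of $\bP'$ in $W$ is countable in $W$, so it is a maximal antichain of some $\bP'_{\beta_n}$. Therefore $G'$ is generic over $W$. For the same reason, every bounded subset of $\kappa$ in $W[G']$ lies in some $W_n$. So $H_\kappa^{W[G']}=\bigcup_nH_\kappa^{W_n}$, and this is $H$ by (2) and (3).
\end{proof}

\begin{proof}[Proof of theorem \ref{homog}]
Let $\varphi^*(\kappa,u,\xi)$ say: every saturated iteration forces that $L(H_\kappa)\models\varphi(H_\kappa,u,\xi)$.

Suppose $\varphi^*(\kappa,u,\xi)$ holds in $W$. Apply lemma \ref{rearrange} to any saturated iteration in $W$. Since $L(H_\kappa)^{W[G']}=N$, we get $N\models\varphi(H,u,\xi)$. If instead it fails in $W$, apply the lemma to a saturated iteration and a condition forcing the negation. We get $N\models\neg\varphi(H,u,\xi)$.
\end{proof}

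Recall that every element of $N$ is definable in $N$ from $H$, an element of $H$ and an ordinal. Theorem \ref{homog} thus applies to all sets of reals in $N$.

\section{Relations with Null Sections}\label{sec:null}

We work in $V[G]$. A set is \emph{$\mu$-negligible} if it is covered by fewer than $\kappa$ Borel $\mu$-null sets. The witnesses are coded in $H$, so $N$ evaluates this notion correctly. Each $V^\alpha$ has fewer than $\kappa$ reals, and any fewer than $\kappa$ reals lie in some $V^\alpha$. Hence a set is $\mu$-negligible if and only if, for all large $\alpha<\kappa$, it contains no point $\mu$-random over $V^\alpha$.

We prove a strengthening of theorem \ref{main}(2):

\begin{thm}\label{free}
Let $\mu$ be an atomless measure on $X$. For $i<\omega$, let $R_i\subseteq X^{k_i}$ belong to $N$, and suppose that all sections $\{y:(\bar x,y)\in R_i\}$ are $\mu$-negligible. Then there is a perfect set $P\subseteq X$ such that no tuple of distinct points of $P$ lies in any $R_i$.
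\end{thm}

\begin{lem}\label{approx}
Let $\mu$ be a measure on $X$.
\begin{enumerate}
\item A Borel set of positive measure is not $\mu$-negligible.
\item Let $A\subseteq X$ belong to $N$. For all large $\alpha<\kappa$ there is a Borel set $B$ coded in $V^\alpha$ which agrees with $A$ on all points $\mu$-random over $V^\alpha$. In particular, $A\triangle B$ is $\mu$-negligible.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply lemma \ref{absorb} to the measure algebra of $\mu$ in $V^\alpha$, for any large $\alpha$.

For (2), write $A=\{x:N\models\varphi(H,(x,u),\xi)\}$ with $u\in H$, and let $V^\alpha$ contain $u$ and a code for $\mu$. In $V^\alpha$, let $B$ represent the Boolean value of $\varphi^*(\kappa,(\dot x,u),\xi)$ in the measure algebra of $\mu$, where $\dot x$ names the generic point.

Let $x\in V[G]$ be $\mu$-random over $V^\alpha$, and choose $\beta\ge\alpha$ with $x\in V^\beta$. Then $V^\alpha\sqsubseteq V^\alpha[x]$, and $V^\alpha[x]\sqsubseteq V^\beta$ by theorem \ref{quotient}. So $V^\alpha[x]$ is good, and by theorem \ref{homog},
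\[
x\in A\iff V^\alpha[x]\models\varphi^*(\kappa,(x,u),\xi)\iff x\in B.\qedhere
\]
\end{proof}

Bartoszy\'nski and Judah \cite{bj} showed that a dominating real followed by a random real produces a perfect set of random reals. We need the version for tuples, and include a proof. See Brendle \cite{brendle} for a study of perfect sets of mutually random reals.

\begin{lem}\label{mutual}
Let $\mu$ be an atomless measure on $X$ coded in $V^\alpha$. There is a perfect set $P\subseteq X$ such that, for every $k$, every $k$-tuple of distinct points of $P$ is $\mu^k$-random over $V^\alpha$.
\end{lem}

\begin{proof}
By the isomorphism theorem for measures, applied in $V^\alpha$, we may assume that $(X,\mu)=(2^\omega,\lambda)$. Hechler forcing is $\sigma$-centered. So two applications of lemma \ref{absorb} give a strictly increasing $d\in\omega^\omega$ with $d(0)=0$ which eventually dominates all functions in $V^\alpha$, and a family $r=\langle r_s:s\in2^{<\omega}\rangle$ of points of $2^\omega$ which is random over $V^\alpha[d]$ for the product measure. Define a continuous map $\pi:2^\omega\to2^\omega$ by
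\[
\pi(t)(i)=r_{t\res n}(i)\qquad\text{for }d(n)\le i<d(n+1).
\]
Note that $\pi(t)\res d(n+1)$ depends only on $t\res n$ and $r$.

Let $Z\subseteq(2^\omega)^k$ be a null Borel set coded in $V^\alpha$. There is a sequence $\langle J_m:m<\omega\rangle\in V^\alpha$ of clopen sets such that $J_m$ depends only on the first $m$ bits of each coordinate, $\sum_m\lambda^k(J_m)<\infty$, and every point of $Z$ lies in infinitely many $J_m$. Let $C_n=\bigcup\{J_m:d(n)<m\le d(n+1)\}$. Since $d$ is dominating, $\lambda^k(C_n)\le2^{-n^2}$ for all large $n$.

Fix $\ell$, and for the moment regard $r$ as a random variable. Let $n\ge\ell$, and let $s_1,\dots,s_k\in2^n$ have distinct restrictions to $\ell$. For $t_i\supseteq s_i$, the event $(\pi(t_1),\dots,\pi(t_k))\in C_n$ does not depend on the choice of the $t_i$. The bits of $\pi(t_1),\dots,\pi(t_k)$ in the interval $[d(\ell),d(n+1))$ are distinct bits of $r$, so they are independent and uniformly distributed. Allowing all values for the $kd(\ell)$ earlier bits, we see that the event has probability at most $2^{kd(\ell)}\lambda^k(C_n)$. There are at most $2^{kn}$ tuples $(s_1,\dots,s_k)$, and
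\[
\sum_n2^{kn}\,2^{kd(\ell)}\lambda^k(C_n)<\infty.
\]
By the Borel--Cantelli lemma, only finitely many of these events occur, outside a null set coded in $V^\alpha[d]$. Our $r$ avoids this null set for every $\ell$.

It follows that for all distinct $t_1,\dots,t_k\in2^\omega$, the tuple $(\pi(t_1),\dots,\pi(t_k))$ lies in only finitely many $C_n$, and so it is not in $Z$. Taking $Z$ to be the diagonal shows that $\pi$ is injective. Let $P$ be its range.
\end{proof}

\begin{proof}[Proof of theorem \ref{free}]
By lemma \ref{mutual}, it is enough to show that a set $R\subseteq X^k$ in $N$ with $\mu$-negligible sections $R_{\bar x}$ is $\mu^k$-negligible. This is trivial for $k=1$. For $k>1$, let $\alpha$ and $B$ be given by lemma \ref{approx}(2) for $R$ and $\mu^k$, and suppose that $\mu^k(B)>0$.

By Fubini's theorem and lemma \ref{approx}(1), there is $\bar x$ which is $\mu^{k-1}$-random over $V^\alpha$, with $\mu(B_{\bar x})>0$. Choose $\beta\ge\alpha$ such that $\bar x\in V^\beta$ and $R_{\bar x}$ contains no point random over $V^\beta$. Then choose $y\in B_{\bar x}$ random over $V^\beta$. If $Z\subseteq X^k$ is a null Borel set coded in $V^\alpha$, then $Z_{\bar x}$ is null and coded in $V^\beta$, so $y\notin Z_{\bar x}$. Thus $(\bar x,y)$ is a point of $B$ which is random over $V^\alpha$, and hence it lies in $R$. This contradicts the choice of $\beta$. So $B$ is null and $R$ is negligible.
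\end{proof}

\begin{cor}\label{atoms}
Let $E\in N$ be an equivalence relation on $X$ which does not have perfectly many classes, and let $\mu$ be any measure on $X$. Then the set of $E$-classes which are not $\mu$-negligible is nonempty and countable.
\end{cor}

\begin{proof}
If all classes were negligible, then $\mu$ would be atomless, and theorem \ref{free} would give perfectly many classes. Each class belongs to $N$, so it differs from a Borel set by a negligible set. The Borel sets corresponding to non-negligible classes have positive measure, and by lemma \ref{approx}(1) their pairwise intersections are null. So there are only countably many of them.
\end{proof}

\section{Equivalence Relations with Meager Classes}\label{sec:meager}

We continue to work in $V[G]$, and prove theorem \ref{main}(1):

\begin{thm}\label{generic}
Let $I$ be a generically null $\sigma$-ideal on $X$, and let $E\in N$ be an equivalence relation on $X$ with classes in $I$. Then $E$ has perfectly many classes.
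\end{thm}

Let us first check that the meager ideal is covered.

\begin{prop}\label{closed}
If $I$ is a $\sigma$-ideal generated by closed subsets of a Polish space $X$, and $X\notin I$, then $I$ is generically null.
\end{prop}

\begin{proof}
Remove from $X$ all open sets that belong to $I$. What is left is a nonempty closed set $X'$, and every closed set in $I$ has a nowhere dense trace on $X'$. There is a continuous open surjection from $\omega^\omega$ onto $X'$. Identify $\omega^\omega$ with a cocountable subset of $2^\omega$, and extend the surjection to a Borel map $f:2^\omega\to X'$. Every set in $I$ is contained in an $F_\sigma$ set whose preimage under $f$ is meager. So we can let $\mu_y$ be the point mass at $f(y)$.
\end{proof}

Let $\mathcal C$ be the Polish space of continuous maps $g:2^\omega\to2^\omega$ with the uniform topology. It has a countable base consisting of the sets
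\[
U_v=\{g:\ g(t)\supseteq v(t\res n)\text{ for all }t\},\qquad n<\omega,\quad v:2^n\to2^{<\omega}.
\]
We say that $g\in\mathcal C$ is \emph{Cohen over $W$} if it is generic over $W$ for this base ordered by inclusion. That forcing is countable, hence small and charged. For $s\in2^{<\omega}$, let $g_s(t)=g(s^\frown t)$. We will use two properties of a map $g$ which is Cohen over $W$:
\begin{enumerate}
\item[(a)] For each $n$, the maps $g_s$ with $s\in2^n$ are mutually Cohen over $W$. Indeed, $g\mapsto\langle g_s:s\in2^n\rangle$ is a homeomorphism of $\mathcal C$ onto a finite power of $\mathcal C$.
\item[(b)] The range of $g$, computed in $V[G]$, is contained in every dense $G_\delta$ set coded in $W$. Indeed, if $O\subseteq2^\omega$ is dense and open, the values of any $v$ can be extended to strings whose cylinders lie in $O$.
\end{enumerate}

The plan is to attach a measure to each element of $\mathcal C$. If $E$ does not have perfectly many classes, two independent pieces of a Cohen map will give weight to the same class. Homogeneity then allows us to replace one of the pieces by a much more generic one.

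\begin{proof}[Proof of theorem \ref{generic}]
Suppose that $E$ does not have perfectly many classes. Let $\langle\mu_y:y\in2^\omega\rangle$ be as in definition \ref{gennull}. For $g\in\mathcal C$, define a measure on $X$ by
\[
\nu_g(B)=\int\mu_{g(t)}(B)\,d\lambda(t).
\]
Let $\Psi(g,h)$ be the statement that some $E$-class is neither $\nu_g$-negligible nor $\nu_h$-negligible. There are a formula $\varphi$, a parameter $u\in H$ and an ordinal $\xi$ such that for all $g,h\in\mathcal C$,
\[
\Psi(g,h)\iff N\models\varphi(H,(g,h,u),\xi).
\]
Fix $\alpha$ with $u\in V^\alpha$. By lemma \ref{absorb}, let $g$ be Cohen over $V^\alpha$ with $V^\alpha[g]$ good.

\begin{claim}
There are distinct $s,s'\in2^{<\omega}$ of the same length such that $\Psi(g_s,g_{s'})$.
\end{claim}

\begin{proof}
By corollary \ref{atoms}, some class $C$ is not $\nu_g$-negligible. By lemma \ref{approx}, there is a Borel set $B$ with $C\triangle B$ $\nu_g$-negligible, and then $\nu_g(B)>0$. The set $\{t:\mu_{g(t)}(B)>0\}$ has positive $\lambda$-measure. As $\lambda$ is atomless, it has positive measure in the cylinders of two distinct strings $s,s'$ of the same length $n$. Thus $\nu_{g_s}(B)>0$. Since $\nu_{g_s}\le2^n\nu_g$, the set $C\triangle B$ is $\nu_{g_s}$-negligible. By lemma \ref{approx}(1), $C$ is not $\nu_{g_s}$-negligible. The same holds for $s'$.
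\end{proof}

Let $W=V^\alpha[g_s]$. By (a), $g_{s'}$ is Cohen over $W$ and
\[
V^\alpha\sqsubseteq W\sqsubseteq W[g_{s'}]\sqsubseteq V^\alpha[g].
\]
So $W$ and $W[g_{s'}]$ are good. By the claim and theorem \ref{homog}, $W[g_{s'}]$ satisfies $\varphi^*(\kappa,(g_s,g_{s'},u),\xi)$. Some basic open set $U$ forces this over $W$. Using theorem \ref{homog} again, we obtain:
\begin{equation}\label{transfer}
\text{if $h\in U$ is Cohen over $W$ and $W[h]$ is good, then $\Psi(g_s,h)$.}
\end{equation}

By corollary \ref{atoms}, only countably many classes fail to be $\nu_{g_s}$-negligible, so their union is in $I$. Cover it by a Borel set $Z$ such that $\mu_y(Z)=0$ for all $y$ in a dense $G_\delta$ set $D$. Choose $\gamma$ such that $W\sqsubseteq V^\gamma$ and $D$ is coded in $V^\gamma$. By lemma \ref{absorb}, there is $h\in U$ Cohen over $V^\gamma$ with $V^\gamma[h]$ good. By \eqref{product}, $W\sqsubseteq W[h]\sqsubseteq V^\gamma[h]$, so $W[h]$ is good as well.

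By \eqref{transfer}, some class is neither $\nu_{g_s}$-negligible nor $\nu_h$-negligible. This class is contained in $Z$. But by (b) the range of $h$ lies in $D$, and so $\nu_h(Z)=0$. This is a contradiction.
\end{proof}

This completes the proof of theorem \ref{main}.

\begin{proof}[Proof of corollary \ref{equicon}]
Each theory proves that $L$ satisfies $ZFC$. Conversely, take $V=L$ and $\kappa=\omega_2$. All projective sets are in $N$, so $V[G]$ is a model of (2). The models $N$ and $V[G]$ have the same reals, so they agree on which sets of $N$ are null, meager or perfect. It remains to verify $DC_{\omega_1}$ in $N$, which is standard.

Let $F$ be a surjection from $\mathrm{Ord}\times H$ onto $N$ which is definable in $N$. Suppose that $T\in N$ assigns a nonempty subset of a set $S$ to each sequence in $(S^{<\omega_1})^N$. In $V[G]$, recursively choose $u_\eta\in H$ such that $F(\xi,u_\eta)\in T(f\res\eta)$ for some $\xi$, and let $f(\eta)=F(\xi,u_\eta)$ for the least such $\xi$. For every $\eta\le\omega_1$, the sequence $\langle u_\zeta:\zeta<\eta\rangle$ is in $H$, and $N$ can recover $f\res\eta$ from it. So the recursion continues up to $\omega_1$, and $f\in N$.
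\end{proof}

The same argument gives $DC_\theta$ in $N$ for all $\theta<\kappa$, and $\kappa$ can be arbitrarily large.

\begin{rem}\label{nobp}
Some set in $N$ lacks the Baire property, so the meager case of theorem \ref{generic} is not an instance of theorem \ref{mycielski} either. Fix $Y\subseteq2^\omega$ of size $\aleph_1$ in $V$, and let $\Delta(x,y)$ be the first place where $x$ and $y$ differ. Raisonnier's filter \cite{raisonnier} consists of the sets $a\subseteq\omega$ for which there is $c:Y\to\omega$ with $\Delta(x,y)\in a$ whenever $x\ne y$ and $c(x)=c(y)$. It belongs to $N$, is proper, and contains the cofinite sets. If it had the Baire property, there would be a partition of $\omega$ into finite intervals such that each of its members meets all but finitely many of them (see \cite{bj-book}).

Force with pairs $(s,c)$, where $s\in2^{<\omega}$, $c$ is a finite partial function from $Y$ to $\omega$, and any distinct $x,y$ in its domain satisfy $\Delta(x,y)<|s|$, with $s(\Delta(x,y))=1$ if $c(x)=c(y)$. Finitely many conditions with the same $s$ and the same set $\{(x\res|s|,c(x)):x\in\operatorname{dom}c\}$ have a common extension, obtained by appending ones to $s$. So the forcing is $\sigma$-centered. Since zeros can always be appended, lemma \ref{absorb} produces a member of the filter which misses infinitely many of the intervals.
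\end{rem}

We have not treated all the proper ideals of \cite{drucker1}. The natural next case is open:

\begin{problem}
Is it consistent, relative to $ZFC$, that $PSP_I(\bSig^1_n)$ holds for all $n$ and all $\sigma$-ideals $I$ associated with Suslin ccc forcing notions, including amoeba forcing?
\end{problem}

\section{$\Sigma^1_2$ Equivalence Relations with Countable Classes}\label{sec:countable}

This section does not depend on the previous ones. We prove theorem \ref{intro-random}:

\begin{thm}\label{random}
Let $\theta$ be an infinite cardinal, and let $K$ be generic over $L$ for the measure algebra of $2^\theta$. In $L[K]$ there is a $\Sigma^1_2$ equivalence relation on $2^\omega$ with countable classes which does not have perfectly many classes.
\end{thm}

\begin{cor}
It is consistent that there is a random real over $L[z]$ for every real $z$, and yet $PSP_{countable}(\bSig^1_2)$ fails.
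\end{cor}

\begin{proof}
Take $\theta$ uncountable.
\end{proof}

We need one-to-one selections of the kind studied by Graf and Mauldin \cite{gm}. A \emph{tree map} is a Borel function from $2^\omega$ to the set of perfect subtrees of $2^{<\omega}$.

\begin{lem}\label{selection}
Let $F$ be a tree map, $\nu$ a measure on $2^\omega$, and $\varepsilon>0$. There are Borel sets $D$ and $Z$ with $\lambda(D)\ge1-\varepsilon$ and $\nu(Z)=0$, and a Borel injection $g:D\to Z$, such that $g(r)$ is a branch of $F(r)$ for every $r\in D$.
\end{lem}

\begin{proof}
Starting from $\ell_0=0$ and $D_0=2^\omega$, we construct increasing integers $\ell_n$, decreasing Borel sets $D_n$ and Borel maps $\sigma_n:D_n\to2^{\ell_n}$ such that for $n\ge1$:
\begin{enumerate}
\item $\sigma_{n-1}(r)\subseteq\sigma_n(r)\in F(r)$ for $r\in D_n$.
\item If $\sigma_n(r)=\sigma_n(r')$, then $r\res n=r'\res n$.
\item The union of the cylinders of the values of $\sigma_n$ has $\nu$-measure at most $2^{-n}$.
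\item $\lambda(D_{n-1}\setminus D_n)\le\varepsilon2^{-n}$.
\end{enumerate}

At stage $n$, let $\delta=\varepsilon2^{-n}$ and $p=2^{-2n-2}$, and choose $M$ with $(1-p)^M<\delta/8$. The trees are perfect, so we can choose $\ell_n>\ell_{n-1}$ such that, for all $r\in D_{n-1}$ outside a set of measure at most $\delta/2$, the node $\sigma_{n-1}(r)$ has at least $M$ extensions of length $\ell_n$ in $F(r)$. Call these extensions the \emph{candidates} for $r$.

Colour the strings of length $\ell_n$ independently at random. A string receives each colour $u\in2^n$ with probability $p$, and otherwise stays uncoloured. The expected $\nu$-measure of the union of the coloured cylinders is $2^{-n-2}$. The set of $r$ which have at least $M$ candidates, but none of colour $r\res n$, has expected $\lambda$-measure less than $\delta/8$. By Markov's inequality, there is a colouring for which these two measures are at most $2^{-n}$ and $\delta/2$ respectively. Let $D_n$ consist of those $r\in D_{n-1}$ which have a candidate of colour $r\res n$, and let $\sigma_n(r)$ be the leftmost such candidate. Then (1)--(4) hold.

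Finally, let $D=\bigcap_nD_n$ and $g(r)=\bigcup_n\sigma_n(r)$, and let $Z$ be the intersection of the clopen sets in (3).
\end{proof}

\begin{proof}[Proof of theorem \ref{random}]
Work in $L$, and identify Borel objects with their codes. A \emph{system} for a tree map $F$ consists of Borel sets $Z$ and $D_j$, and Borel injections $g^0_j,g^1_j:D_j\to Z$, for $j<\omega$, such that:
\begin{enumerate}
\item[(i)] $\lambda(\bigcup_jD_j)=1$.
\item[(ii)] For $r\in D_j$, the points $g^0_j(r)$ and $g^1_j(r)$ are distinct branches of $F(r)$.
\item[(iii)] $\lambda(f^{-1}(Z))=0$ for every Borel map $f:2^\omega\to2^\omega$ with $f<_LF$.
\end{enumerate}
Every $F$ has a system. Indeed, there are only countably many $f<_LF$, so the images of $\lambda$ under them are all absolutely continuous with respect to a single measure $\nu$. Divide $F(r)$ at its first splitting node into two perfect trees with no common branch. Apply lemma \ref{selection} to the two resulting tree maps with $\varepsilon=2^{-j-1}$, and let $D_j$ be the intersection of the two domains. Let $Z$ be the union of all the $\nu$-null sets obtained.

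Let $c(F)$ be the $<_L$-least system for $F$. Being a tree map, and each of the requirements on a system, is absolute for transitive models of $ZFC$ without the power set axiom. Thus a real is a value of $c$ if and only if some countable level of $L$ satisfying that theory says so. The range of $c$ is therefore $\Sigma^1_2$, with the same definition in $L[K]$.

In $L[K]$, join $g^0_j(r)$ and $g^1_j(r)$ by an edge, for every system in the range of $c$, every $j$ and every $r\in D_j$. This graph is $\Sigma^1_2$, and so is the equivalence relation $E$ which it generates. Recall that every real of $L[K]$ has the form $f(r)$, where $f$ is a Borel map coded in $L$ and $r\in L[K]$ is $\lambda$-random over $L$.

Let $z=f(r)$ be such a real. By (iii), $z$ is outside the set $Z$ of $c(F)$ whenever $f<_LF$. Only countably many $F$ remain, and each of them contributes only countably many edges at $z$, since the maps $g^i_j$ are injective. So the graph is locally countable, and the classes of $E$ are countable.

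On the other hand, every perfect tree in $L[K]$ equals $F(r)$ for some tree map $F\in L$ and some $r$ random over $L$. By (i), $r$ lies in one of the sets $D_j$ of $c(F)$. By (ii), $g^0_j(r)$ and $g^1_j(r)$ are distinct $E$-equivalent branches of the tree. Hence $E$ does not have perfectly many classes.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bj} T. Bartoszy\'nski and H. Judah, \emph{Jumping with random reals}, Ann. Pure Appl. Logic 48 (1990), 197--213.

\bibitem{bj-book} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{brendle} J. Brendle, \emph{Mutual generics and perfect free subsets}, Acta Math. Hungar. 82 (1999), 143--161.

\bibitem{drucker1} O. Drucker, \emph{Perfect set theorems for equivalence relations with $I$-small classes}, arXiv:1601.01012.

\bibitem{drucker2} O. Drucker, \emph{Measurability and perfect set theorems for equivalence relations with small classes}, arXiv:1605.06051.

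\bibitem{gm} S. Graf and R. D. Mauldin, \emph{Measurable one-to-one selections and transition kernels}, Amer. J. Math. 107 (1985), 407--425.

\bibitem{hs} H. Horowitz and S. Shelah, \emph{Can you take Toernquist's inaccessible away?}, arXiv:1605.02419.

\bibitem{jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{kamburelis} A. Kamburelis, \emph{Iterations of Boolean algebras with measure}, Arch. Math. Logic 29 (1989), 21--28.

\bibitem{kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{myc1} J. Mycielski, \emph{Independent sets in topological algebras}, Fund. Math. 55 (1964), 139--147.

\bibitem{myc2} J. Mycielski, \emph{Algebraic independence and measure}, Fund. Math. 61 (1967), 165--169.

\bibitem{raisonnier} J. Raisonnier, \emph{A mathematical proof of S. Shelah's theorem on the measure problem and related results}, Israel J. Math. 48 (1984), 48--56.

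\bibitem{sacks} G. E. Sacks, \emph{Measure-theoretic uniformity in recursion theory and set theory}, Trans. Amer. Math. Soc. 142 (1969), 381--420.

\bibitem{shelah} S. Shelah, \emph{Can you take Solovay's inaccessible away?}, Israel J. Math. 48 (1984), 1--47.

\bibitem{solovay} R. M. Solovay, \emph{A model of set-theory in which every set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970), 1--56.

\bibitem{yh} K. Yosida and E. Hewitt, \emph{Finitely additive measures}, Trans. Amer. Math. Soc. 72 (1952), 46--66.

\end{thebibliography}

\end{document}
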